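# Sylow synchronization in finite solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Lisi–Sabatini synchronization conjecture (Kourovka Notebook, Problem 21.26) for all finite solvable groups. More precisely, any prescribed minimal Sylow intersections, one for each prime, are attained by a single conjugating element.

## 1. Introduction

All groups are finite. Lisi and Sabatini [LS, Conjecture A] conjectured that, given Sylow subgroups $P_p$ of $G$ for distinct primes $p$, some $x\in G$ makes every $P_p\cap P_p^x$ inclusion-minimal in $\{P_p\cap P_p^g:g\in G\}$. Say that $G$ has $(*)$ if, for every $p$, two Sylow $p$-subgroups meet in $O_p(G)$. The special case of groups with $(*)$ is [LS, Conjecture B].

The conjecture was proved in [LS] for groups of order $p^aq^b$, metanilpotent groups of odd order, and large symmetric and alternating groups. Burness and Huang [BH] proved it for non-alternating simple groups. Huang, Lisi, Rizzoli and Sabatini [HLRS] completed the symmetric and alternating cases. They also obtained the best previous result for solvable groups: the conjecture holds if $G$ is solvable and *every quotient* of $G$ has $(*)$.

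We remove the hypothesis $(*)$ entirely and strengthen the conclusion.

**Theorem 1.** *Let $G$ be solvable. For each prime $p$, let $P_p,Q_p,R_p$ be Sylow $p$-subgroups of $G$. Then there is $x\in G$ such that*
$$P_p\cap Q_p^x\le R_p\qquad\text{for all }p.$$

**Corollary 2.** *Let $G$ be solvable.*

1. *For each $p$, let $P_p$ be a Sylow $p$-subgroup and $E_p$ any inclusion-minimal member of $\{P_p\cap P_p^g:g\in G\}$. Then some $x$ satisfies $P_p\cap P_p^x=E_p$ for all $p$. In particular, Conjectures A and B hold for $G$, even with intersections of minimum order.*
2. *If $G$ has $(*)$ and $A,B\le G$ are nilpotent, then $A\cap B^x\le F(G)$ for some $x$.*

*Proof.* For (1), take $Q_p=P_p$ and $P_p\cap R_p=E_p$. For (2), take $P_p\ge O_p(A)$, $Q_p\ge O_p(B)$ and $P_p\cap R_p=O_p(G)$. ∎

We do not settle the conjecture for nonsolvable groups.

Theorem 1 reduces to a statement about irreducible linear groups. In characteristic 2 we reduce this to the determinant argument of [HLRS]. In odd characteristic we adapt the usual colouring and fixed-point methods for solvable linear groups (see [G], [MW]). The main difficulty is the interaction of Fermat characteristics with Mersenne primes, treated in Sections 6 and 7.

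We use the following known results.

* **(F1)** [W] Let $p\ne s$ be primes, with $p$ odd. An $\mathbb F_s$-module for a $p$-group is the direct sum of a trivial module and *lines* isomorphic to $\mathbb F_s(\zeta_p)$, on which the group acts monomially.
* **(F2)** [G] A permutation group of odd order has a *regular subset*, that is, one whose setwise stabilizer acts trivially.
* **(F3)** If a $p$-group $P\neq1$ acts faithfully on a $p'$-group $N$, then $|C_P(x)|\le(|P|/p)^{1/p}$ for some $x\in N$ [I2]. If $N$ is a vector space, some pair of vectors has trivial stabilizer [HP].
* **(F4)** A solvable group acting faithfully and completely reducibly on a nonzero module $M$, possibly of mixed characteristic, has order at most $|M|^{9/4}/2$ [MW, Theorem 3.5]. A solvable permutation group of degree $k$ has order at most $24^{(k-1)/3}$ [D].

## 2. Sylow intersections

Fix a Sylow $p$-subgroup $P$ of a solvable group $G$. A *$p$-intersection* is a subgroup $P\cap R$ with $R\in\mathrm{Syl}_p(G)$. Subnormal subgroups and quotients inherit the choice of $P$. In the group induced on a block by its stabilizer, we always choose a Sylow subgroup containing the image of the stabilizer in $P$.

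**Lemma 2.1.** *Let $N\trianglelefteq G$ and $R,S\in\mathrm{Syl}_p(G)$.*

(a) *Some $N$-conjugate $S'$ of $S$ satisfies $S'\cap RN\le R$. Hence, given $p$-intersections $\bar D$ of $G/N$ and $D_0$ of $N$, some $p$-intersection $D$ of $G$ maps into $\bar D$ and satisfies $D\cap N=D_0$.*

(b) *Let $G\le\Gamma_1\times\dots\times\Gamma_k$ have normal projections, and let $D_j$ be a $p$-intersection of $\Gamma_j$, for a Sylow subgroup containing the projection of $P$. Then $G$ has a $p$-intersection $D$ such that the first nontrivial component $g_j$ of each $1\neq g\in D$ lies in $D_j$.*

(c) *If $N$ is an abelian $p'$-group, written additively, there is $t\in N$ with $P\cap R^v=C_{P\cap RN}(v+t)$ for all $v\in N$.*

(d) *Take a series of normal subgroups of $G$ with elementary abelian factors, and let $U_1,\dots,U_l$ be its $p'$-factors. The $p$-intersections are exactly the groups $\bigcap_iC_P(u_i)$ with $u_i\in U_i$.*

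*Proof.* (a) Put $Y=SN\cap RN$. Then $S\cap Y$ and $R\cap Y$ are Sylow subgroups of $Y$ supplementing $N$, so they are $N$-conjugate.

(b) Let $G_j$ consist of the elements whose first $j-1$ components are trivial. Then $G_j/G_{j+1}$ is identified with a subnormal subgroup of $\Gamma_j$, so it meets $D_j$ in a $p$-intersection. Apply (a) repeatedly.

(c) Put $D=P\cap RN$. As in (a), $R\cap PN=D^t$ for some $t\in N$. Then $P\cap R^v=D\cap D^{t+v}=C_D(v+t)$.

(d) Use (c) and induction on the length of the series. ∎

**Lemma 2.2.** *There is a $p$-intersection $D$ for which $a=|D:O_p(G)|$ is $1$ or satisfies $pa^p\le|G:O_p(G)|_p$ and $4a^3\le|G:O_p(G)|$.*

*Proof.* We may assume $O_p(G)=1$. Apply (F3) to $O_{p'}(G)$, where $P\cap P^x=C_P(x)$. Then use $|G|\ge|P|^2/a$. ∎

For odd $p$, put $L_p(G)=O_{\{2,p\}}(G)$ if $p$ is a Mersenne prime, and $L_p(G)=O_p(G)$ otherwise.

**Lemma 2.3.** *Let $p$ be odd.*

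(a) *A $p$-group acting on an $\mathbb F_s$-space, $s\ne p$, has a vector whose stabilizer is the kernel, unless $s=2$, $p$ is Mersenne and the dimension is at least $6$.*

(b) *Every $p$-intersection of $G$ contains one lying in $L_p(G)$.*

(c) *If all $2$-chief factors of $G$ have order at most $32$, then $O_p(G)$ is a $p$-intersection.*

*Proof.* (a) Use (F1). If there are fewer than three lines, take a vector that is nonzero on each. Otherwise our assumptions imply that $\mathbb F_s(\zeta_p)^*$ is not a $p$-group. Choose the coordinates from two cosets of its Sylow $p$-subgroup, according to a regular subset of the lines.

(b), (c) In Lemma 2.1(d) for a chief series, replace $u_i$ by a vector from (a) wherever (a) applies. The conclusions follow because the centralizer of all $s$-chief factors is $s$-nilpotent. ∎

## 3. Reduction to linear groups

**Theorem 3.** *Let $H\le GL(V)$ be solvable and irreducible over the prime field $\mathbb F_r$. For each $p\ne r$, let $P_p,R_p\in\mathrm{Syl}_p(H)$ and $v_p\in V$. Then there are $p$-intersections $D_p\le P_p$ such that, for all choices of $t_p\in V$, some $v\in V$ satisfies*
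$$C_{D_p}(v+t_p)\le C_{R_p}(v_p)\qquad\text{for all }p\neq r.$$

*Proof of Theorem 1 from Theorem 3.* Use induction on $|G|$. Let $V$ be a minimal normal subgroup, of exponent $r$, and put $C=C_G(V)$. For $p\ne r$, Lemma 2.1(c) gives $v_p$ with $P_p\cap R_p=C_{P_p\cap R_pV}(v_p)$.

Apply Theorem 3 to $G/C$, obtaining $D_p=\bar P_p\cap\bar S_p$. By Lemma 2.1(a), lift $\bar S_p$ to a Sylow subgroup $S_p$ with $S_p\cap R_pC\le R_p$. Put $S_r=R_r$. Induction in $G/V$ gives $x$ with $P_p\cap Q_p^xV\le S_pV$ for all $p$. Every element of $xV$ now works for $p=r$.

For $p\ne r$, write $P_p\cap Q_p^{xv}=C_{P_p\cap Q_p^xV}(v+t_p)$, and choose $v$ by Theorem 3. Every element of this group fixes $v_p$ and lies in
$$S_pV\cap R_pC=(S_p\cap R_pC)V\le R_pV.$$
It therefore lies in $R_p$. ∎

*Proof of Theorem 3 for $r=2$.* Choose $D_p\le R_p\cap L_p(H)$ by Lemma 2.3(b). For distinct odd $p,q$ we have $[D_p,D_q]\le L_p(H)\cap L_q(H)\le O_2(H)=1$. For commuting groups $D_p$, the proof of [HLRS, Proposition 2.3] gives $v$ with $C_{D_p}(v+t_p)\le C_{D_p}(v_p)$ for all $p$. We recall their argument.

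It suffices to treat one homogeneous component $M$ for $\prod D_p$. Index the groups acting nontrivially on it by $1,\dots,k$. Over a suitable field $\mathbb E$ we have $M=U_1\otimes\dots\otimes U_k\otimes\mathbb E^m$, with $D_i$ absolutely irreducible on $U_i$. The $k$ primes divide $|\mathbb E|-1$, so $k<|\mathbb E|$. View $y\in M$ as a matrix with columns in $U_i$. Then $C_{D_i}(y)$ is the pointwise stabilizer of the column space $\mathrm{col}_i(y)$.

Suppose that $(\dim U_i)^2\le\dim M$ for all $i$. Choose a maximal minor of the $i$th matrix of $v+t_i$. The product of these minors is a nonzero polynomial of degree at most $k$ in each coordinate of $v$. So some $v$ has $\mathrm{col}_i(v+t_i)=U_i$ for all $i$.

Otherwise, say $\dim U_1>d=\dim M/\dim U_1$. Translate so that $t_1=0$. Replace $U_1$ by a $d$-dimensional subspace containing $\mathrm{col}_1(v_1)$, project the $t_i$ accordingly, and apply the previous paragraph. This suffices, because the projection can only shrink $\mathrm{col}_i$ for $i>1$. ∎

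From now on $r$ is odd.

## 4. Colourings and blocks

A *list system* on a set $\Delta$ consists of three-element sets $\mathcal X_j$ $(j\in\Delta)$ and, for every prime $p$, a function $c_p$ on $\bigsqcup\mathcal X_j$. On each $\mathcal X_j$ we require $c_2$ to be injective and every other $c_p$ to be nonconstant. A *section* $x\in\prod\mathcal X_j$ determines colourings $c_p(x)$ of $\Delta$.

**Lemma 4.1.** *A solvable transitive group $S\le\mathrm{Sym}(\Delta)$, with Sylow subgroups $P_p$, has $p$-intersections $D_p$ such that every list system has three sections $x$ with the following properties.*

(i) *Each $c_p(x)$ has trivial stabilizer in $D_p$.*

(ii) *The three colourings $c_2(x)$ lie in distinct $P_2$-orbits. For odd $p$, the three colourings $c_p(x)$ do not all lie in one $P_p$-orbit.*

*Proof.* If $S$ is imprimitive, induction gives three sections on each block of a nontrivial system. Colour such a section by the $P_p$-orbit of its partial colouring. By (ii), this is a list system on the set of blocks, so induction applies again. Combine the intersections by Lemma 2.1(a),(b).

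So let $S$ be primitive of degree $k>1$, a power of the prime $s$, with point stabilizer $S_0$.

If $k=2$, index the two lists as $\{a_i\}$ and $\{b_i\}$, $i\in\mathbb Z/3$, so that $c_2(a_i)=c_2(b_j)$ implies $i=j$. The sections $(a_i,b_{i+1})$ work.

For $k>2$ it suffices to choose the first $k-1$ entries so that all three completions satisfy (i). Comparing multisets of colours then gives (ii).

If $k$ is prime, take $D_k=C_k$ and all other $D_p=1$, and give the first two entries different $c_k$-colours. If $k=4$, take $D_2=C_2^2$ and $D_3=1$, and give the first three entries different $c_2$-colours.

In the remaining cases we show that a uniformly random section violates (i) with probability less than $1/3$, which suffices. An involution moving $n$ points preserves $c_2(x)$ with probability at most $3^{-n/2}$. An element of odd prime order $p$ moving $n$ points preserves $c_p(x)$ with probability at most $3^{-n/3}$. This follows from Hölder's inequality on each cycle, since each colour distribution $\pi$ has $\|\pi\|_p\le\|\pi\|_3\le3^{-1/3}$.

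For $k=8,9,16$, take $D_p=O_p(S)$ for odd $p$ by Lemma 2.3(c), and take $D_2$ from Lemma 2.2.

* If $k=8$, then $|S_0|$ is odd, and the probability is at most $7/81$.
* If $k=9$, then $|D_2|\le2$, and it is at most $5/27$.
* If $k=16$, then $|D_2|\le64$. At most six involutions in $D_2$ move only eight points, and the others move at least twelve. The probability is at most $6/81+57/729$.

For composite $k\ge25$, Lemma 2.2 and (F4) give groups $D_p$ with at most $k|S_0|^{1/3}+|S_0|^{1/2}\le k^{7/4}$ nonidentity elements in total. Involutions move at least $k/2$ points, and elements of odd prime order move at least $2k/3$. Pair the latter with their inverses, and note that $3^{-k/4}\le\frac123^{-2k/9}$. The probability is at most $\frac12k^{7/4}3^{-2k/9}<1/3$. ∎

A *block* is a summand $W$ of a decomposition $V=\bigoplus_{j\in\Delta}W_j$ permuted by $H$; we allow $W=V$. Its stabilizer induces an irreducible group $H_W$ on $W$. A block for $H_W$ is a block for $H$.

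Suppose we are given Sylow subgroups $P_p$ and intersections $D_p$ of $H_W$, and vectors $t_p\in W$. A three-element subset of $W$ is *odd-good* if, for each odd $p\ne r$, the three corresponding vectors $x+t_p$ have trivial stabilizers in $D_p$ and do not all lie in one orbit of $P_p\cap L_p(H_W)$.

We call $W$ *rich of type* (A) or (B) if, for every choice of the $P_p$, there are $D_p$ with the following property. For all $t_p,x_0\in W$ there is an odd-good triple whose vectors $x+t_2$ lie in distinct $P_2$-orbits and satisfy, respectively,
$$\text{(A)}\quad C_{D_2}(x+t_2)=1,\qquad\qquad\text{(B)}\quad C_{P_2}(x+t_2)\le C_{P_2}(x_0).$$

To find triples, let $\Omega$ be a set of vectors satisfying all the stabilizer conditions. Let $o_p$ bound the number of points of $\Omega+t_p$ in one orbit of the relevant $p$-group. A greedy choice gives a triple provided that
$$\Omega+t_2\text{ meets at least three }P_2\text{-orbits},\qquad|\Omega|>o_2+\sum_{p\ne2,r}(o_p-1).\tag{1}$$

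**Lemma 4.2.** (a) *Given $p$-intersections of the groups $H_{W_j}$ for odd $p\ne r$, there are $p$-intersections $D_p$ of $H$ with the following property. If $\mathcal X_j\subseteq W_j$ are odd-good for the components of the $t_p$, then some $v\in\prod\mathcal X_j$ has $C_{D_p}(v+t_p)=1$ for all odd $p\ne r$.*

(b) *If some block is rich, Theorem 3 holds for $H$.*

*Proof.* Let $K$ be the kernel of $H$ on $\Delta$. Combine the intersections given by Lemma 4.1 for $H/K$ and by Lemma 2.1(b) for $K$. For odd $p$, shrink $D_p$ into $L_p(H)$.

Colour $x\in\mathcal X_j$ by the orbit of $x+(t_p)_j$ in $\bigsqcup W_j$, under $P_p\cap L_p(H)$ for odd $p$ and under $P_2$ for $p=2$. For primes not under consideration use any injective colouring. This is a list system, since the stabilizer of $W_j$ in $L_p(H)$ maps into $L_p(H_{W_j})$.

Lemma 4.1 gives $v$ with $C_{D_p}(v+t_p)\le K$. For odd $p$, and for $p=2$ in type (A), this group is trivial by Lemma 2.1(b). In type (B), use Lemma 2.1(a) to arrange instead that $D_2\cap K\le R_2$, and take $x_0=(v_2)_j$ in $W_j$. ∎

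The next two lemmas will handle some small blocks that need not be rich.

**Lemma 4.3.** *Let $q$ be an odd prime and $\mathcal I$ an $H$-set. Suppose each point stabilizer $H_i$ has a chief factor $C_i$ of order $q$, with $C_{ih}=C_i^h$. Then there are a $2$-intersection $D$ of $H$ and a $D$-invariant set of marked points such that:*

(i) *an element of $D$ fixing a marked point $i$ centralizes $C_i$;*

(ii) *an element of $D$ fixing all marked points centralizes $C_i$ for every $i$ that it fixes.*

*Proof.* Let $M$ be the direct sum of the $q$-factors of a chief series of $H$. By Jordan–Hölder, $C_i$ is an $H_i$-composition factor of $M$. By Maschke's theorem, $M^*$ has a one-dimensional $(P_2)_i$-submodule $\langle\lambda_i\rangle\cong C_i^*$. Choose these lines $P_2$-equivariantly.

Choose $y\in M$ on which no member of some maximal independent subset of the $\lambda_i$ vanishes. By Lemma 2.1(d), $D=C_{P_2}(y)$ is a 2-intersection. Mark $i$ if $\lambda_i(y)\ne0$. An element of $D$ fixing a marked $i$ fixes $\lambda_i$, and the marked functionals span all the others. ∎

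**Lemma 4.4.** *Let $D$ be a $2$-intersection of $H$, let $\Delta_1\subseteq\Delta$ be $D$-invariant, and let $D^*$ be its pointwise stabilizer in $D$. Let $\mathcal F_j$ be families of disjoint subsets of $W_j$, permuted by $D$. Suppose that:*

(i) *the stabilizer of $j$ in $D$ (if $j\in\Delta_1$) or in $D^*$ (otherwise) has at least three orbits on $\mathcal F_j$;*

(ii) *an element of $D$ that fixes every block, and fixes a vector in a member of $\mathcal F_j$, is trivial on $W_j$;*

(iii) *for suitable intersections of $H_{W_j}$ and all $t_p$, every member of $\mathcal F_j$ contains an odd-good triple.*

*Then Theorem 3 holds for $H$.*

*Proof.* Translate so that $t_2=0$. Apply Lemma 4.1 on each orbit of $D$ on $\Delta_1$ and each orbit of $D^*$ on $\Delta\setminus\Delta_1$, using the orbits in (i) as colours. This gives $\Omega_j\in\mathcal F_j$ such that any element of $D$ permuting the $\Omega_j$ fixes every block. By (ii), every vector in $\prod\Omega_j$ has trivial stabilizer in $D$. Now apply Lemma 4.2(a). ∎

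## 5. Reduced blocks

Call a block $W$ *reduced* if every abelian normal subgroup of $\Gamma=H_W$ is homogeneous on $W$. Minimal blocks are reduced. We recall the standard structure of $\Gamma$.

Let $Z$ be a maximal abelian normal subgroup. It spans a field $\mathbb F$ of order $m=r^f$, and $\Gamma$ is $\mathbb F$-semilinear. Put $A=C_\Gamma(Z)$ and $F=F(A)$. Maximality gives $Z(F)=Z$. It also gives $F'\le Z$: if $F$ had class $c\ge3$, then $\gamma_{c-1}(F)Z$ would be a larger abelian normal subgroup.

Likewise, every $\Gamma$-invariant subgroup of $F/Z$ is nondegenerate for the commutator form. So $F/Z$ is a completely reducible symplectic module, of order $e^2$ say. An element of $A$ that is trivial on $F/Z$ induces an inner automorphism of $F$. Thus $A/F$ acts faithfully and completely reducibly on $F/Z$, and
$$A/F\le\prod_p Sp_{2d_p}(p),\qquad e=\prod_p p^{d_p}.$$
Primes dividing $e$ divide $m-1$. Finally, $\dim_{\mathbb F}W=eb$ for an integer $b$. Put $w=m^b$, so that $|W|=w^e$.

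If $e$ is cube-free, all 2-chief factors of $A$ and $\Gamma$ have order at most 32. Here we use that, for odd $p$, a Sylow 2-subgroup of $Sp_4(p)$ is the wreath product of a generalized quaternion group with $C_2$, so its subgroups are 5-generated.

**Lemma 5.1.** *Suppose $m\notin\{3,9\}$. If $e\notin\{1,2,4\}$, or if $e=4$ and $w\ge17$, then $W$ is rich of type (A).*

*Proof.* Choose $p$-intersections $D_p$ of $\Gamma$ minimizing $a_p=|D_p\cap A:O_p(A)|$. Put
$$a=\max_p a_p,\qquad\alpha=2e^2w^{-e/2},\qquad\beta=w^{-e/4}.$$
We bound the proportion of vectors fixed by subgroups of prime order in the $D_p$. Translations do not affect these bounds.

*Subgroups of $F$.* An element of $F\setminus Z$ is conjugate to a nontrivial scalar multiple of itself, so its eigenspaces have at most half the dimension of $W$. There are at most $2(e^2-1)$ noncentral subgroups of prime order, and the central ones fix only 0. The total contribution is at most $\alpha$.

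*Subgroups of $A$ outside $F$.* For $h\in A\setminus F$, some commutator $[h,x]$ with $x\in F$ lies in $F\setminus Z$. Hence the eigenspaces of $h$ have at most $3/4$ of the dimension. Odd primes therefore contribute at most
$$\sigma_o=\tfrac32\beta\sum_{p>2}e_p^2(a_p-1).$$

For $p=2$, let $h\in(D_2\cap A)\setminus F$, and let $\chi$ be the Brauer character of the $r'$-group $\langle h\rangle F$ on the $\mathbb F$-space $W$. Its restriction to $F$ is $b$ times an irreducible character. Gallagher's theorem and the orthogonality relations on a coset [I1, 6.17 and 8.14] give
$$\sum_{x\in F/Z}|\chi(hx)|^2\le e^2b^2.$$
A coset of $Z$ in $hF$ contains at most one pair $\pm g$ of involutions. This pair contributes $w^{-e/2}(w^{\xi/2}+w^{-\xi/2})$, where $\xi=|\chi(g)|/b\le e/2$. By convexity in $\xi^2$, this is at most $2w^{-e/2}+4\beta\xi^2/e^2$. So involutions contribute at most
$$\sigma_2=(a_2-1)(\alpha+4\beta).$$

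*Subgroups outside $A$.* These occur only when $f>1$, and then $m\ge25$. An element of order $p$ outside $A$ fixes $|W|^{1/p}$ vectors. Each such subgroup of $D_p$ has a generator in one fixed coset of $D_p\cap A$. That coset meets $e_p^2a_p$ cosets of $Z$, each containing at most $(m-1)/(m^{1/p}-1)\le\frac32m^{1-1/p}$ elements of order $p$. So $p$ contributes at most $\frac32e^2a\,w^{(1-e)/2}$. At most $w/25$ primes divide $f$, so the total is at most
$$\sigma_s=\tfrac32e^2a\,5^{1-e}.$$

*Orbits.* Put $\kappa=2|A/Z|_2+|A/Z|_{2'}$ and $\rho=\kappa fw^{1-e}$. Then $2|P_2|+\sum_{p>2}(|P_p|-1)\le\rho|W|$. By (1), it suffices to prove that $\alpha+\sigma_2+\sigma_o+\sigma_s+\rho<1$.

The following table gives upper bounds. Every row sums to less than 1.

| $e$ | $w\ge$ | $a_2\le$ | $\alpha$ | $\sigma_2$ | $\sigma_o$ | $\sigma_s$ | $\rho$ |
|---|---|---|---|---|---|---|---|
| 4 | 17 | 2 | .111 | .347 | 0 | .384 | .114 |
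| 5 | 11 | 2 | .125 | .325 | 0 | .120 | .027 |
| 6, 7 | 7 | 2 | .210 | .427 | 0 | .035 | .013 |
| 8 | 5 | 2 | .205 | .365 | .120 | .004 | .063 |
| 9–15 | 7 | 8 | .026 | .531 | 0 | .003 | .277 |
| 16 | 5 | 32 | .002 | .240 | .123 | .001 | .003 |
| 17–23 | 7 | $e^{9/4}/2$ | .001 | .313 | 0 | .001 | .001 |
| 24–31 | 7 | $e^{9/4}/2$ | .001 | .023 | .686 | .001 | .001 |
| $\ge32$ | 5 | $e^{9/4}/2$ | .001 | .013 | .566 | .001 | .001 |

In each row the expressions are largest at the smallest $e$ and $w$; for $\rho$, use $f\le(m/17)^3$ when $f>1$. The inputs are Lemma 2.2 and the following facts.

* For cube-free $e$, Lemma 2.3(c) gives $a_p=1$ for odd $p$. In general $\sum_{p>2}(a_p-1)\le|A/F|^{1/3}$.
* By (F4), $|A/F|\le e^{9/2}/2$, so $\kappa\le e^{13/2}+1$.
* The orders of the symplectic groups give $|A/F|_2\le16$ for $4\le e\le7$, and $|A/F|_2\le128$ for $9\le e\le15$. They give $\kappa\le557,391,209,1061$ for $e=4,5,6,7$.
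* For $e=16$ we have $O_2(A/F)=1$, so $4a_2^3\le2^{17}$.
* For $e=8$, the Fitting subgroup of $A/F\le Sp_6(2)$ has odd order. It is therefore cyclic, a 2-generated 3-group, or $C_3^3$ with normalizer $S_3\wr S_3$. In each case $|A/F|_2\le16$. Thus $a_2\le2$, $a_3\le3$, $a_5=a_7=1$ and $\kappa\le4883$.

It remains to treat $e=3$. A Sylow 2-subgroup of $SL_2(3)$ is semiregular on nonzero vectors, so all $a_p=1$ by Lemmas 2.1(d) and 2.3(c). The subgroups of $F$ contribute at most $13w^{-2}$. Since $6\mid m-1$, the orbit term is at most $(16/3+27/2)fw^{-2}<19fw^{-2}$. The total is at most $32/49$ if $f=1$, and at most $0.09+\sigma_s=0.63$ if $f>1$. ∎

For $e\in\{1,2,4\}$ and odd $p$, Lemma 2.3(c) allows us to take $D_p=O_p(\Gamma)$. Moreover $O_p(\Gamma)\le Z$. Otherwise $\Gamma$ would have a nonabelian normal $p$-subgroup containing the cyclic group $O_p(Z)$ with index $p$. Its elements of order $p$ would generate a noncyclic abelian normal subgroup.

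If $e\le2$, all 2-factors in a chief series of $\Gamma$ have order 2, except possibly one of order 4. Considering the action on chief factors, we obtain
$$P_p\cap L_p(\Gamma)=O_p(Z)\quad(p\ge5),\qquad|P_3\cap L_3(\Gamma):O_3(Z)|\le3.\tag{2}$$

**Lemma 5.2.** *Suppose that $e\le2$ and $m$ is neither a Fermat prime nor one of $9,25,81$, or that $e=4$ and $w\in\{7,11,13\}$. Then $W$ is rich of type (B).*

*Proof.* We may assume $t_2=0$ and $x_0\ne0$. Put $\mathbb K=\mathbb F_r$ if $f=2$ and $r$ is Mersenne, and $\mathbb K=\mathbb F$ otherwise. Then $O_{2'}(Z)\le\mathbb K^*$. Write $|\mathbb K|=r^g$ and $n=|\mathbb K|-1=n_2k$, where $k\ge3$ is odd. We work on the line $\mathbb Kx_0$.

An element of $P_2$ taking a nonzero point of this line into the line stabilizes it. The stabilizer induces a 2-subgroup of $\Gamma L_1(\mathbb K)$, so we may take $o_2=n_2g_2$. Nonzero points regular for this induced group satisfy (B). The number $\nu$ of other nonzero points is 0 if $g$ is odd, and at most $(s+1)_2(s-1)$ if $|\mathbb K|=s^2$. Each of the $\omega$ primes dividing $k$ excludes at most one more point.

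For $p\ge5$ we may take $o_p=n_p$. This follows from (2) if $e\le2$. If $e=4$, it holds because $5$ is not Mersenne and larger primes do not divide $|\Gamma:Z|$.

If $e\le2$, then (2) gives $o_3\le3n_3$. When $g=1$, an orbit lies on at most three lines through 0 and meets each in at most $n_3$ points, so $o_3\le\max(n_3,3)$. If $e=4$, then $g=1$, and taking determinants shows that $P_3$ embeds in $C_3\times C_3^2$. Over an algebraic closure, some common eigenfunctional of $P_3$ is nonzero on $x_0$. It takes at most three values on an orbit, so $o_3\le3$.

Put $\delta=\max(o_3-n_3,0)$. By (1), it suffices to check
$$n-\nu-\omega>2o_2,\qquad n-\nu>o_2+k+\delta.\tag{3}$$

Suppose $g$ is odd. The first inequality is $n_2(k-2)>\omega$, which holds. For the second, $n-n_2-k\ge k-2$, so we need $\delta<k-2$. If $g=1$, then either $\delta=0$, or $\delta\le2$ and $k\ge5$. If $g>1$, Zsigmondy's theorem gives a prime divisor of $k$ that is at least 7, so $\delta\le2k/7<k-2$.

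Suppose $g$ is even. Then $8\mid n$, so $\omega\le n/8$ and $k+\delta\le3n/8$. Thus (3) follows once we show $\nu\le n/3$ and $\nu+2o_2\le5n/7$.

* If $s\equiv3\pmod4$, our exclusions and the choice of $\mathbb K$ show that $s+1$ is not a power of 2. So $s\ge11$, $\nu\le n/3$ and $o_2=4(s+1)_2\le2n/15$.
* If $s\equiv1\pmod4$, then $s\ge13$, so $\nu\le n/7$. Write $s=s_0^{2^j}$ with $2^j=g_2/2$. The odd part of $s-1$ is at least $2^j$. For $j=1$ this holds since $s\ne9$; for $j>1$, each factor $s_0^{2^i}+1$ with $1\le i<j$ has odd part at least 5. Hence $o_2\le4(s-1)\le2n/7$. ∎

**Lemma 5.3.** *If some reduced block has $e\le2$ and $m\in\{25,81\}$, and $|Z|$ is not a power of $2$, then Theorem 3 holds for $H$.*

*Proof.* The group $Z$ has a subgroup $\langle\zeta\rangle$ of order $q=3$ or $5$, respectively, and this subgroup spans $\mathbb F$. Apply Lemma 4.3 to the set $\Delta$ of conjugate blocks and the corresponding subgroups of order $q$. Let $\Delta_1$ be the set of marked blocks.

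Let $J_j\le GL(W_j)$ be the 2-group generated by $O_2(\mathbb F^*)$ and the $\mathbb F$-linear maps induced by $N_{P_2}(W_j)$. It has order at most 8 modulo scalars, so it has at most 15 involutions. Since $m\ge25$, it has a regular vector $x$. Let $\mathcal F_j$ be the set of $O_2(\mathbb F^*)$-orbits on its regular vectors.

The vectors $x,\zeta x,\zeta^2x$ lie in distinct $J_j$-orbits, because eigenvalues of 2-elements have 2-power order. Thus Lemma 4.3 gives conditions (i) and (ii) of Lemma 4.4.

For (iii), only the prime $q$ matters. A member of $\mathcal F_j$ consists of 8 or 16 points, respectively, on an $\mathbb F$-line. The scalar group $D_q$ excludes at most one. By (2), a relevant orbit meets an affine $\mathbb F$-line in at most $q$ points. So an odd-good triple exists. ∎

## 6. Groups with no trivial $q$-intersection

**Lemma 6.1.** *Let $q$ be a Mersenne prime. Let a $q$-group $Q$ act faithfully and monomially on $\mathbb F_{q+1}^{\,\Omega}$, with no regular vector. Then there is an orbit $\Omega_j\subseteq\Omega$ with $|\Omega_j|>1$ such that the group $B_j$ of diagonal elements supported on $\Omega_j$ has pairwise distinct proper kernels on the lines of $\Omega_j$.*

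*Proof.* Regard diagonal elements as functions $\Omega\to\mathbb Z/q$, and let $\Omega_1,\dots,\Omega_l$ be the orbits. Partition $\Omega_j$ into *classes* of points giving the same character of $B_j$. Two $Q$-conjugate characters with the same kernel are equal, since $Q$ is a $q$-group. So if the lemma fails, all classes in orbits of size greater than 1 have size at least $q$.

Let $Q_j$ be the kernel of $Q$ on the set $\Omega_1\cup\dots\cup\Omega_{j-1}$. We construct $Q_j$-regular subsets $Z_j\subseteq\Omega_j$ with the following property:

$(\dagger)$ if $\phi:\Omega_j\to\mathbb Z/q$ is supported on $Z_j$, and $\phi^g-\phi$ is constant on classes for every $g\in Q_j$, then $\phi=0$.

If $|\Omega_j|=1$, take $Z_j=\emptyset$. Otherwise, call a regular subset *thin* if it contains less than half of every orbit. Thin subsets exist for groups of odd order: apply (F2) on each orbit and take complements where necessary.

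In each class $C$ choose a thin subset $C^-$ for $N_{Q_j}(C)$, with equal sizes in $Q_j$-conjugate classes. Let $C^+=C\setminus C^-$ if $C^-\ne\emptyset$, and let $C^+$ be a singleton otherwise. Then $C^+$ is a proper regular subset larger than $C^-$. Choose a thin set $\mathcal S$ of classes for $Q_j$. Let $Z_j$ meet $C$ in $C^+$ if $C\in\mathcal S$, and in $C^-$ otherwise. This set is regular.

To prove $(\dagger)$, let $C\notin\mathcal S$ and $g\in N_{Q_j}(C)$. On $C$, the function $\phi^g-\phi$ is constant and supported on $C^-\cup C^-g\ne C$, so it is zero. Thus $\phi|_C$ is constant on the orbits of $N_{Q_j}(C)$, and hence zero by thinness. Every class is $Q_j$-conjugate to such a $C$, so $\phi$ is constant on every class. No class is contained in $Z_j$, so $\phi=0$.

Now take a vector whose zero set is $\bigcup Z_j$. Its stabilizer is diagonal and supported on this set. Suppose $a$ is a nontrivial element of the stabilizer, and let $\Omega_j$ be the last orbit on which it is nonzero. For $g\in Q_j$ we have $a^g-a\in B_j$. So $(\dagger)$ gives $a|_{\Omega_j}=0$, which is absurd. The vector is therefore regular, a contradiction. ∎

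**Proposition 6.2.** *Let $G$ be solvable with $O_{2'}(G)=1$. Let $q$ be an odd prime for which no $q$-intersection is trivial. Then $q$ is Mersenne, and $G$ has a normal subgroup $N=X\rtimes S$, where $X=[X,S]$ is a $2$-group and $S$ is a $q$-group, with the following properties.*

(a) *$X'$ is elementary abelian and central in $N$, and $U=X/X'$ is a chief factor of $G$ of order at least $2^6$. The group $T=\Omega_1(Z(S))$ satisfies $C_U(T)=1$ and $XT\trianglelefteq G$.*

(b) *If $q\ge7$, then $U$ and $U^*$ have no common $T$-constituent, and $X'=1$.*

(c) *If $q=3$, then $X$ is a product of pairwise commuting subgroups $X_i\trianglelefteq N$ $(i\in I)$, permuted transitively by $G$. Moreover $U=\bigoplus U_i$, where the $U_i=X_i/X_i'$ are pairwise nonisomorphic irreducible $S$-modules.*

*Proof.* Fix a chief series through $R=O_2(G)=F(G)$ and a Sylow $q$-subgroup $Q$. Then $Q$ acts faithfully on the sum of the factors below $R$. Let $Q_0$ be its kernel on the $q'$-factors of odd order. By Lemmas 2.1(d) and 2.3(a), $Q_0$ has no regular vector on the sum of the 2-factors. In particular, $q$ is Mersenne.

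Apply (F1) to each 2-factor, and then apply Lemma 6.1. We obtain $1\ne B\trianglelefteq Q_0$ acting nontrivially on just one $q'$-factor $U$. Moreover, $[U,B]$ is a single $Q_0$-orbit of at least $q$ lines, with distinct kernels in $B$. So $|U|\ge2^6$.

Let $N_0$ be the centralizer of all the other $q'$-factors, and put $S=Q\cap N_0$. Then $B\le S\le Q_0$, and $S$ is faithful on $U$. Since $U$ lies below $R$, the group $N_0R/R$ has a normal Sylow $q$-subgroup. Hence $SR\trianglelefteq G$. Put $X=[R,S]$ and $N=XS=O^2(SR)$. Both are normal in $G$, and $G=XN_G(S)$.

The abelian group $X/X'$ has no nontrivial $S$-fixed points, and only one 2-factor in a chief series is not centralized by $S$. Hence $X/X'\cong U$ and $[X',S]=1$. As $N$ is the normal closure of $S$, it centralizes $X'$. Thus $X'$ is elementary abelian, since $X/X'$ is. Also $XT\trianglelefteq G$, so $C_U(T)$ is a proper $G$-submodule of $U$. This proves (a).

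Let $q\ge7$, and choose $1\ne z\in B\cap Z(Q_0)\le T$. This element acts as the same scalar $\zeta$ on all lines of its support. Its nontrivial eigenvalues on $U\otimes\overline{\mathbb F}_2$ are therefore the $\zeta^{2^i}$. No two of these are mutually inverse, since 2 has odd order modulo $q$. By irreducibility, every eigencharacter $\lambda$ of $T$ is nontrivial on some $N_G(S)$-conjugate of $z$. So $\lambda^{-1}$ does not occur. In particular, $U$ has no nonzero $T$-invariant bilinear form, and $X'=1$.

Let $q=3$. A line of $[U,B]$ is a self-dual $B$-module occurring exactly once in $U$. The irreducible $S$-constituent containing it therefore has multiplicity one and is dual to no other constituent. By Clifford's theorem, the same holds for every constituent $U_i$. Hence the preimages $\tilde X_i\le X$ of the $U_i$ commute pairwise. Take $X_i=[\tilde X_i,S]$. ∎

## 7. Proof of Theorem 3 in odd characteristic

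If $H$ has a trivial $p$-intersection for every odd $p\ne r$, use these together with $D_2=P_2\cap R_2$ and $v=v_2-t_2$. If $r$ is not a Fermat prime, every reduced block is rich by Lemmas 5.1 and 5.2, and Lemma 4.2 applies.

Suppose some block group has a minimal normal subgroup $M$ of odd order. Take a minimal $M$-invariant block $W$ inside that block. Then $M$ is homogeneous on $W$, so it induces a normal subgroup of prime order in $H_W$. This subgroup commutes with every abelian normal subgroup. By minimality $W$ is reduced, and $|Z|$ is not a power of 2. One of Lemmas 5.1–5.3 applies.

We may therefore assume that:

* $r$ is a Fermat prime;
* $O_{2'}(H_W)=1$ for every block $W$;
* no block is rich;
* there is a block $V'$ whose group $G=H_{V'}$ has no trivial $q$-intersection for some odd $q\ne r$.

Choose $V'$ minimal with the last property, and apply Proposition 6.2 to $G$. Put $u=r-1$. Note that $u\ge4$ if $q=3$.

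We will need the bound
$$|H_W|_{2'}\le4^{\dim W-1}\qquad\text{for every block }W.\tag{4}$$
If $W$ is reduced, then $Z$, $F$ and $\Gamma/A$ are 2-groups. Also $|A/F|_{2'}$ is at most $1,3,45$ for $e=1,2,4$, and at most $e^{9/2}/2$ for $e\ge8$. So it is at most $4^{e-1}$. In general, decompose $W$ into reduced blocks and use the permutation bound in (F4).

Decompose $V'$ into the weight spaces $V_\mu$ of $X'$. If $q=3$, put $I(\mu)=\{i:\mu(X_i')\ne1\}$. The group induced by $X$ on $V_\mu$ is $E\times U_0$. Here $E$ is the image of $\prod_{i\in I(\mu)}X_i$, and is extraspecial or trivial. The group $U_0$ is the image of the other factors; it is elementary abelian with $C_{U_0}(T)=1$. Both are normal in $H_{V_\mu}$. If $q\ge7$, take $E=1$ and $U_0=X$.

### Case 1: $U_0\ne1$

Let $W\le V_\mu$ be a weight space of $U_0$, and put $Y=\sum_{\tau\in T}W\tau$. This is a block with $n=q^d>1$ summands. We show that it is rich of type (A), contrary to assumption.

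Put $\Gamma=H_Y$, and replace $X,E,U_0,T$ by their images in $\Gamma$. Then $\Gamma=XN_\Gamma(T)$. Let $K$ be the kernel on the $n$ summands, so that $X\le K$ and $\bar\Gamma=\Gamma/K\le AGL_d(q)$. Let $P=P_2$ be the given Sylow 2-subgroup of $\Gamma$, and assume $t_2=0$.

**Step 1: the odd part of $K$.** By minimality of $V'$ and Lemma 2.1, we may choose $D_p$ with $D_p\cap K=1$ for odd $p\ne r$. For every $p\ne r$, we may also require the image $\bar D_p$ to lie in any given $p$-intersection of $\bar\Gamma$.

We claim that $|K|_{2'}\le4^{\dim W-1}$. The group $C_{T\cap K}(E)$ centralizes $X$ and is normalized by $N_\Gamma(T)$. It is therefore normal in $\Gamma$, and so trivial. If $g\in N_K(T)$ is trivial on $W$, then it centralizes $E$, so $[g,T]\le C_{T\cap K}(E)=1$. Thus $g$ is trivial on $Y$. Since $K=XN_K(T)$, the claim follows from (4).

**Step 2: the 2-part of $K$.** We have $P\cap K=U_0EC$, where $C=P\cap N_K(T)$. We claim that the summands are isomorphic $EC$-modules.

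By coprime action, each summand is $W\tau$ for some $\tau\in C_T(C)$. This proves the claim if $E=1$. Otherwise $q=3$, and $E$ spans a full matrix algebra over $\mathbb F_r$. By Skolem–Noether, some unit $a$ of this algebra induces the same automorphism as $\tau$. Then $a^3$ is scalar, and each element of $C$ conjugates $a$ to a scalar multiple of itself. That scalar is a cube root of unity, so it is 1, as $3\nmid r-1$. Hence $a^{-1}\tau$ is the required isomorphism.

Identify $Y=W^n$ so that $EC$ acts diagonally, through a Sylow 2-subgroup $J$ of $GL(W)$. Let $\mathcal A=(\mathbb F_r^*)^n$ be the group of scalings of the summands, and put $\mathcal B=U_0\mathbb F_r^*\le\mathcal A$.

There is a vector $y\in W^n$ with nonzero components such that only scalars in $J$ stabilize all its component lines. If $\dim W=1$, this is clear. Otherwise (F3) gives vectors $y_1,y_2$ with trivial joint stabilizer, which we may take to be independent; let all other components be $y_1+y_2$.

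Put $\Omega_0=yJ\mathcal A$. It is a union of $|PGL(W)|_2\ge4^{\dim W-1}$ regular $\mathcal A$-orbits. For each such orbit $\mathcal O$,
$$\text{the stabilizer of }\mathcal O\text{ in }P\cap K\text{ lies in }\mathcal B.\tag{5}$$
In particular, $P\cap K$ has trivial stabilizers on $\Omega_0$.

**Step 3: two bounds on $\mathcal B$.** Let $\sigma\in\bar\Gamma$ be an involution with $c$ transpositions, so that $|[\mathcal A,\sigma]|=u^c$. We claim that
$$|\mathcal A:\mathcal B|\ge u^{(n-1)/2},\qquad|[\mathcal A,\sigma]\cap\mathcal B|\le u^{c/2}.\tag{6}$$
As $n$ is odd, $\sigma$ has a fixed point, and every element of $[\mathcal A,\sigma]$ has entry 1 there.

If $q=3$, then $|U_0|\le2^{n-1}$. Also the intersection in (6) has all entries $\pm1$, so it has order at most $2^c$. Both bounds follow from $u\ge4$.

If $q\ge7$, let $\iota$ be inversion of the affine space $\mathbb F_q^d$ about a point. Proposition 6.2(b) gives $U_0\cap U_0^\iota=1$ and $\mathcal B\cap\mathcal B^\iota=\mathbb F_r^*$. Thus $|U_0|^2\le2^{n-1}$, which gives the first bound. For the second, centre $\iota$ at a fixed point of $\sigma$. Then $[\mathcal A,\sigma]\cap\mathcal B$ and its image under $\iota$ are subgroups of $[\mathcal A,\sigma]$ that meet trivially.

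**Step 4: counting.** Suppose elements of $P$ inducing $\sigma$ fix $v$ and $v\epsilon$, respectively, where $v\in\Omega_0$ and $\epsilon\in\mathcal A$. By (5), $[\epsilon,\sigma]\in\mathcal B$. By (6), the elements inducing $\sigma$ therefore fix, in total, a proportion at most $u^{-c/2}$ of each $\mathcal O$.

An element of odd prime order $p$ with $c$ nontrivial cycles on the summands fixes $v+t_p$ for a proportion at most $u^{-c(p-1)}$ of the $v\in\mathcal O$. Nonidentity elements of $\bar\Gamma$ move at least $n'=n(1-1/q)$ points. So the proportions of $\Omega_0$ excluded by the prime 2 and by the odd primes are at most
$$\pi_1=(|\bar D_2|-1)u^{-n'/4},\qquad\pi_2=|\bar\Gamma|_{2'}\,u^{-2n'/3}.$$
By (5), a $P$-orbit contains a proportion at most $\pi_3=|\bar P|/|\mathcal A:\mathcal B|$ of $\Omega_0$. By Step 1, $\sum_{p>2}(|P_p|-1)\le\pi_4|\Omega_0|$, where $\pi_4=|\bar\Gamma|_{2'}u^{-n}$.

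Suppose $d\ge2$. We have $|\bar\Gamma|\le n^{d+1}$, and $|\bar P|\le n^2$ by (F3). Lemma 2.2 allows $|\bar D_2|\le n$. For $n=9$, use instead $|\bar\Gamma|_{2'}\le27$, $|\bar P|\le16$ and $|\bar D_2|\le2$. In every case all four $\pi_i$ are at most $1/8$; the extreme cases are $(n,u)=(9,4),(27,4),(49,2)$. So (1) holds.

Suppose $d=1$. Take $\bar D_q\le C_q$ and all other $\bar D_p=1$. At most $u^{1-q}\le1/16$ of each $\mathcal O$ is excluded. Also $\pi_4\le\frac12q(q-1)u^{-q}<1/6$ and $|\bar P|\le2$. Unless $(q,r)=(3,5)$, (6) gives $\pi_3\le1/4$, and (1) holds.

If $(q,r)=(3,5)$, then $\pi_3\le1/2$, which gives the inequality in (1). An orbit $\mathcal O$ consists of four $\mathcal B$-orbits of size 16, and at most four of its points are excluded. The stabilizer of $\mathcal O$ in $P$ acts on these four orbits through a group of order at most 2. A nontrivial element of that group is an affine map of $\mathcal A/\mathcal B\cong\mathbb F_2^2$ with nontrivial linear part, so it is a transposition. The remaining points therefore meet at least three $P$-orbits, and (1) holds again.

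### Case 2: $U_0=1$

Now $q=3$, $r\ge5$ and $E\ne1$. Let $W\le V_\mu$ be a minimal $N$-invariant block, and let $M$ be an abelian normal subgroup of $H_W$. Then $M$ is a 2-group.

The image of $M\cap E$ in $E/Z(E)$ is a totally isotropic $S$-submodule. By Proposition 6.2(c), every submodule is an orthogonal sum of nondegenerate $U_i$, so this image is zero. Thus $[M,N]\le\{\pm1\}$ on $W$. Since $N=O^2(N)$, it centralizes $M$. By minimality, $W$ is reduced, and $E\le F$.

Since $W$ is not rich, Lemma 5.1 leaves two possibilities: $|E|=2^3$, or $|E|=2^5$ and $W=\mathbb F_5^4$. By (F1), $\dim U_i$ is twice a power of 3. Hence $X_i\cong Q_8$, $|I|\ge3$ and $|I(\mu)|\le2$. Each $\mu$ is determined by $I(\mu)$, and these sets cover $I$. In particular, $V_\mu\ne V'$.

Suppose the sets $I(\mu)$ are pairwise disjoint. Then $X'$ is the permutation module over $\mathbb F_2$ on the spaces $V_\mu$. Let $K$ be the kernel of $G$ on these spaces. By minimality of $V'$ and Lemma 2.1(b), $K$ has a trivial 3-intersection. Express it as in Lemma 2.1(d), using a normal series of $G$ through $K$ whose first nontrivial term is $X'$. Since $K$ centralizes $X'$, we may replace the vector in $X'$ by one defining a regular subset for a Sylow 3-subgroup of $G$. This gives a trivial 3-intersection of $G$, a contradiction.

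So $W=\mathbb F_5^4$, and the sets $I(\mu)$ are the edges of a graph on $I$. By transitivity, every vertex has degree at least 2. Take the disjoint union of the corresponding graphs over all $H$-conjugates of $V'$, and let $\mathcal I$ be its vertex set. Every conjugate $W_j$ of $W$ determines an edge, and every edge arises in this way.

The stabilizer of a vertex $i$ induces $A_3$ or $S_3$ on $U_i$. Apply Lemma 4.3 with $C_i=A_3$, obtaining $D$ and a set of marked vertices. Let $\Delta_1$ consist of the blocks whose edge has a marked end. Let $E_j\le H_{W_j}$ be the conjugate of $E$, and let $\mathcal F_j$ be the set of regular orbits of $\mathbb F_5^*E_j$ on $W_j$.

We have $|\mathcal F_j|\ge6$. To see this, identify $W_j$ with $M_2(\mathbb F_5)$, with the two quaternion groups acting by left and right multiplication. The image of $Q_8$ in $PGL_2(5)\cong S_5$ is a Sylow 2-subgroup of $A_5$, so it meets its other conjugates trivially. The 384 invertible matrices whose images lie outside its normalizer thus form six regular orbits of size 64.

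We now verify the hypotheses of Lemma 4.4. Suppose a 2-element stabilizes $W_j$, fixes both ends of its edge, and centralizes both groups $C_i$. Then it is trivial on $E_j/Z(E_j)$, so it acts on $W_j$ as an element of $\mathbb F_5^*E_j$.

For (i), such elements form a subgroup of index at most 2 in the relevant stabilizer. Indeed, if both ends are marked, or if $j\notin\Delta_1$, Lemma 4.3 leaves only the interchange of the ends. If exactly one end is marked, both ends are fixed, and only the inversion of the other $C_i$ remains. So there are at least three orbits on $\mathcal F_j$. Here $D^*$ fixes every marked vertex, because it fixes at least two edges through that vertex.

For (ii), an element of $D$ fixing all blocks fixes all vertices. It therefore centralizes every $C_i$, and acts on each $W_j$ as an element of $\mathbb F_5^*E_j$.

For (iii), $H_{W_j}$ has a trivial 3-intersection by minimality of $V'$. It normalizes the absolutely irreducible group $E_j\cong Q_8\circ Q_8$, so the odd part of its order divides 9. Any set of 64 vectors therefore contains an odd-good triple.

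Lemma 4.4 now applies. This completes the proof of Theorem 3, and hence of Theorem 1. ∎
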